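\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[comma,authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Pairwise Maximin Share Allocations for Bivalued Goods\\ Beyond Integer Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible goods and additive agents who value each good at one
of two numbers $a>b>0$. Whether such bivalued instances always admit a
pairwise maximin share (PMMS) allocation is an open question. The answer is
known to be positive when $a/b$ is an integer. We answer it positively for
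every ratio $a/b=k+1/q$, where $k$ and $q$ are positive integers, and for any
number of agents. For all other ratios we obtain an allocation that is both
EFX and $14/15$-PMMS, and exact existence remains open. One polynomial-time
algorithm gives both guarantees. We also show that the stronger groupwise
maximin share guarantee can be met exactly, for goods and for chores, when
each agent's two values are consecutive integers, which may vary between
agents.
\end{abstract}

\section{Introduction}

An agent who envies another agent's bundle of indivisible goods does not
always have a reasonable complaint, since the goods may admit no better
division. Her complaint is much stronger if she can rearrange the two bundles
into two new ones and prefer \emph{both} of them to what she holds. An
allocation in which nobody can do this is \emph{pairwise maximin share} (PMMS)
fair \citep{caragiannis2019}. When all values are positive, it is in
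particular envy-free up to any good (EFX). Ruling out the same complaint
against groups of every size gives \emph{groupwise maximin share} (GMMS)
fairness \citep{barman2018}.

Additive valuations do not guarantee a PMMS allocation
\citep{aziz2026,golz2026,bei2026}, so it is natural to ask which restrictions
do. A standard candidate is the \emph{bivalued} domain, in which each agent
classifies each good as high, of value $a$, or low, of value $b$. In this
domain EFX allocations exist \citep{amanatidis2021}, and so do maximin share
allocations \citep{feige2022}. \citet{byrka2026} proved that PMMS allocations
exist when $a$ is a multiple of $b$. \citet[Section~7]{feldman2026epmms} ask
whether PMMS allocations, or even GMMS allocations, exist for bivalued
valuations without this assumption.

If $b$ divides $a$, then any two distinct bundle values are at least $b$
apart, and envy of at most $b$ never violates PMMS. Without divisibility this
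is false. Trading high goods against low goods can then shift much less than
$b$ between two bundles, so even slight envy can support a complaint.

\paragraph{Our contribution.}
We establish exact existence for a two-parameter family of ratios, and a
close approximation for all the others.

\begin{theorem}[Main result]\label{thm:main}
Every bivalued instance with values $a>b>0$ has a complete allocation that is
EFX and $14/15$-PMMS. If
\[
  \frac ab=k+\frac1q\qquad\text{for some positive integers $k$ and $q$},
\]
then this allocation is exactly PMMS. For rational values it can be computed
in polynomial time.
\end{theorem}

For coprime integers $a$ and $b$, the condition reads $a\equiv1\pmod b$.
Integer ratios are the case $q=1$. Further examples are $4/3$, $7/3$, $5/4$
and $9/4$. The proof lowers the ratio to the integer $k$ and balances the
resulting coarse values. It then balances the true values by exchanges that
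leave the coarse values intact.

When $k=1$, the two values are consecutive integers after scaling. Here a
different argument gives a stronger guarantee under weaker assumptions.

\begin{theorem}\label{thm:gmms}
Suppose that each agent $i$ values every item at $\beta_i$ or $\beta_i+1$,
where $\beta_i$ is an integer. Suppose also that either every $\beta_i$ is
nonnegative (goods) or every $\beta_i$ is negative (chores). Then a complete
GMMS allocation whose bundle sizes differ by at most one exists and can be
computed in polynomial time.
\end{theorem}

These theorems settle the two questions of \citet{feldman2026epmms} only for
the stated ratios. The simplest ratio for which we do not obtain exact PMMS is
$5/3$. Remark~\ref{rem:limits} describes an obstacle that arises there.

\section{Related Work}\label{sec:related}

\paragraph{Nonexistence and approximation.}
\citet{aziz2026} obtained a four-agent additive instance without a PMMS
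allocation from the EFX counterexample for chores of \citet{he2026}.
\citet{golz2026} and \citet{bei2026} showed that three agents suffice.
\citet{feldman2026improved} ruled out every approximation factor above
$(\sqrt{79}-5)/4\approx0.972$. On the positive side, a factor of about $0.781$
is attainable for all additive valuations \citep{kurokawa2017}, and about
$0.809$ under a common ranking of the goods \citep{feldman2026improved}.
\citet{barman2024} give a guarantee that depends on the range of the values
and is at most $5/6$.

\paragraph{Bivalued goods.}
The closest result to ours is that of \citet{byrka2026}. It permits each agent
to have her own integer ratio, so Theorem~\ref{thm:main} extends it only in
the case of a common ratio. \citet{feldman2026epmms} prove an epistemic
version of GMMS for bivalued instances, in which an agent may imagine the
other agents' goods redistributed before she compares. Exact GMMS allocations
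exist for binary valuations and for identical valuations \citep{barman2018}.
\citet{amanatidis2021} showed that maximizing Nash welfare yields EFX in the
bivalued domain, and \citet{akrami2022} maximize Nash welfare in polynomial
time for integer ratios. We follow these works in using Nash welfare as a
potential, but we apply it to rounded valuations.

\paragraph{Personalized values and chores.}
\citet{zhang2026} proves that maximin share allocations exist for personalized
bivalued goods and chores. For bivalued chores with ratio at most two,
\citet{he2026} obtain EFX by a round robin in which some agents receive an
extra initial pick. The proof of Theorem~\ref{thm:gmms} also gives some agents
a head start, whose length depends on the values. It writes a bundle's value
as a multiple of its size plus a correction, a decomposition that
\citet{aziz2026} and \citet{bei2026} use to prove nonexistence.

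\section{Model and Definitions}\label{sec:model}

There is a set $N=\{1,\ldots,n\}$ of agents and a set $M$ of $m$ indivisible
items. Agent $i$ has an additive valuation $v_i(S)=\sum_{g\in S}v_i(g)$. An
\emph{allocation} $A=(A_1,\ldots,A_n)$ is an ordered partition of $M$ into
possibly empty bundles. Thus all our allocations are complete.

An instance is \emph{bivalued} with values $a>b>0$ if $v_i(g)\in\{a,b\}$ for
all $i$ and $g$. We write $H_i$ for the set of items to which agent $i$ assigns
the larger of her two values. These items are \emph{high} for $i$, and the
others are \emph{low} for $i$. Put $h_i(S):=|S\cap H_i|$.

For $S\subseteq M$ and a positive integer $d$, let
\[
  \mu_i(d,S):=\max_{(P_1,\ldots,P_d)}\ \min_{1\le\ell\le d}v_i(P_\ell),
\]
where the maximum is over partitions of $S$ into $d$ possibly empty parts.

\begin{definition}[PMMS and GMMS]
An allocation $A$ of goods is \emph{$\alpha$-PMMS} if
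$v_i(A_i)\ge\alpha\,\mu_i(2,A_i\cup A_j)$ for all distinct $i,j\in N$. It is
\emph{PMMS} if this holds with $\alpha=1$. An allocation of goods or chores is
\emph{GMMS} if
\[
  v_i(A_i)\ge\mu_i\Bigl(|G|,\bigcup_{j\in G}A_j\Bigr)
  \qquad\text{for all }G\subseteq N\text{ and }i\in G.
\]
\end{definition}

For chores, values are negated costs, and the last inequality is the usual
minimax condition on costs.

An allocation of goods is \emph{EFX} if $v_i(A_i)\ge v_i(A_j\setminus\{g\})$
for all $i,j\in N$ and $g\in A_j$. With positive values, the PMMS inequality
for a pair $(i,j)$ implies the EFX inequalities for that pair. Otherwise
$A_i\cup\{g\}$ and $A_j\setminus\{g\}$ would both be worth more to $i$ than
$A_i$.

\section{The Exchange Algorithm}\label{sec:exchange}

This section proves Theorem~\ref{thm:main}. If $m\le n$, any allocation that
gives each agent at most one good is PMMS. We therefore assume $m>n$, and we
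scale the values so that $b=1$.

We may also assume $a\le m$. Indeed, for every $a\ge m$, an agent compares
bundles first by their numbers of high goods and then by their numbers of low
goods. Exact PMMS depends only on these comparisons. If $a>m$, it is thus
enough to find an exact PMMS allocation for the integer ratio $m$.

Write
\[
  a=k+r,\qquad\text{where $k\ge1$ is an integer and $0<r\le1$}.
\]
The ratios for which we claim exact PMMS are those for which $1/r$ is an
integer. The \emph{coarse valuation} $u_i$ is the additive valuation that
assigns $k$ to each good in $H_i$ and $1$ to every other good. It is integer
valued, and
\begin{equation}\label{eq:split}
  v_i(S)=u_i(S)+r\,h_i(S)\qquad\text{for all }S\subseteq M.
\end{equation}
Given an allocation $A$, put
\[
  x_i:=h_i(A_i),\qquad y_i:=|A_i\setminus H_i|,\qquad
  e_i:=u_i(A_i)=kx_i+y_i.
\]

\begin{definition}[Stable allocation]
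An allocation is \emph{stable} if all bundles are nonempty and the following
hold for all distinct agents $i,j$ and every $g\in A_j$.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{s1} If $g\in H_i\setminus H_j$, then $y_i=0$.
\item\label{s2} $u_i(g)\,e_j\le u_j(g)\bigl(e_i+u_i(g)\bigr)$.
\item\label{s3} If $g\in H_i\cap H_j$, then $e_j\le e_i+k-\min\{y_i,k-1\}$.
\item\label{s4} If $g\in H_i\cap H_j$ and $y_i\ge k$, then
  $v_j(A_j)\le v_i(A_i)+r$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
A stable allocation exists and can be found with polynomially many exchanges.
\end{lemma}

\begin{proof}
Start from any allocation with nonempty bundles. While some condition fails
for a triple $(i,j,g)$, move $g$ to agent $i$. In return, move the following
number of goods from $A_i\setminus H_i$ to agent $j$, choosing them
arbitrarily.

\begin{itemize}
\item If \ref{s1} fails, return one good. Neither $e_i$ nor $e_j$ decreases.
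The number $x_i$ increases by one, and $x_j$ does not decrease.

\item If \ref{s2} fails, return nothing. The failed inequality is equivalent
to $(e_i+u_i(g))(e_j-u_j(g))>e_ie_j$, so the product $e_ie_j$ increases.

\item If \ref{s3} fails, return $\min\{y_i,k-1\}$ goods. Let
$d:=k-\min\{y_i,k-1\}\ge1$. Then $e_i$ increases by $d$, and $e_j$ decreases
by at most $d$. The product increases by at least $d(e_j-e_i-d)>0$.

\item If \ref{s4} fails, return $k$ goods. Then $e_i$ is unchanged and $e_j$
does not decrease. The number $x_i$ increases by one, and $x_j$ decreases by
at most one.
\end{itemize}

The coarse Nash product $\prod_\ell e_\ell$ never decreases, so all bundles
stay nonempty. If an exchange changes the vector $(e_\ell)_{\ell\in N}$, it
strictly increases the positive integer $e_ie_j\le(km)^2$. It therefore
multiplies the Nash product by at least $1+(km)^{-2}$. Since that product lies
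between $1$ and $(km)^n$, there are $O(nk^2m^2\log(km))$ such exchanges.

Now consider a run of exchanges during which $(e_\ell)_{\ell\in N}$ is
constant. Each of them repairs \ref{s1} or \ref{s4}. Hence $\sum_\ell x_\ell$
never decreases during the run, and it increases at most $m$ times. Every
other exchange in the run repairs \ref{s4}, raises $x_i$ by one, and lowers
$x_j$ by one.

To count these last exchanges, rank the distinct numbers in the set
$\{e_\ell+rt:\ell\in N,\ t\in\{1,\ldots,m\}\}$ in increasing order, starting
from $1$, and define
\[
  \Psi:=\sum_{\ell\in N}\sum_{t=1}^{x_\ell}\operatorname{rank}(e_\ell+rt).
\]
This is an integer between $0$ and $nm^2$. Such an exchange removes the term
$\operatorname{rank}(v_j(A_j))$ and adds the term
$\operatorname{rank}(v_i(A_i)+r)$, which is smaller because \ref{s4} failed.
The run therefore has length $O(nm^3)$. As $k<m$, the process stops after
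polynomially many exchanges, and it stops only at a stable allocation.
\end{proof}

We record one consequence of \ref{s2}. If $g\in A_j\setminus H_j$, then
$u_j(g)=1$, and so
\begin{equation}\label{eq:low}
  e_j\le\frac{e_i}{u_i(g)}+1\le e_i+1
  \qquad\text{for every }i\ne j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a stable allocation. For rational values, Lemma~\ref{lem:stable}
provides one in polynomial time. Fix distinct agents $i,j$. We describe both
bundles from the viewpoint of $i$:
\begin{align*}
  x&:=x_i, & y&:=y_i, & e&:=kx+y,\\
  x'&:=h_i(A_j), & y'&:=|A_j\setminus H_i|, & e'&:=kx'+y'.
\end{align*}
Let $V:=v_i(A_i)=e+rx$, let $\Delta:=v_i(A_j)-V$, and let
$\mu:=\mu_i(2,A_i\cup A_j)$. A \emph{split} is a partition of $A_i\cup A_j$
into two parts.

\medskip
\textbf{Step 1: four possible configurations.}
We show that at least one of the following holds.
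\begin{enumerate}[label=(\Alph*)]
\item\label{cA} $y=0$ and $|A_j|\le x+1$.
\item\label{cB} $y'=0$ and $x'\le x+1$.
\item\label{cC} $e'\le e+1$, and in addition $x'=0$ or $y<k$.
\item\label{cD} $\Delta\le r$, and if $\Delta>0$ then $|e'-e|\le1$.
\end{enumerate}

Suppose first that $A_j$ contains a good $g\in H_i\setminus H_j$. By \ref{s1}
we have $y=0$, so $e=kx$. Since $u_i(g)=k$, inequality \eqref{eq:low} gives
$|A_j|\le e_j\le x+1$. This is \ref{cA}.

We may therefore assume $A_j\cap H_i\subseteq H_j$. Let $p$ be the number of
goods of $A_j$ that lie in $H_j\setminus H_i$. Then
\begin{equation}\label{eq:owner}
  e_j=e'+(k-1)p,\qquad v_j(A_j)=v_i(A_j)+(a-1)p.
\end{equation}
In particular, $e'\le e_j$. There are three cases.

\emph{Case $x'=0$.} Here $e'=|A_j|$. If $A_j$ contains a good outside $H_j$,
then $e'\le e_j\le e+1$ by \eqref{eq:low}. Otherwise $e_j=ke'$, and any
$g\in A_j$ has $u_i(g)=1$ and $u_j(g)=k$. Condition \ref{s2} then gives
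$ke'\le k(e+1)$. In both cases \ref{cC} holds.

\emph{Case $x'\ge1$ and $y<k$.} The bundle $A_j$ contains a good of
$H_i\cap H_j$, so \ref{s3} gives
\[
  e_j\le e+k-y=k(x+1).
\]
If $y'=0$, then $kx'=e'\le k(x+1)$, which is \ref{cB}. Otherwise choose
$g\in A_j\setminus H_i$. If $g\notin H_j$, then $e'\le e+1$ by \eqref{eq:low}.
If $g\in H_j$, then $p\ge1$, and \eqref{eq:owner} gives
$e'\le e_j-(k-1)\le e+1$. Either way \ref{cC} holds.

\emph{Case $x'\ge1$ and $y\ge k$.} By \ref{s4} and \eqref{eq:owner},
\[
  \Delta\le r-(a-1)p\le r.
\]
Suppose $\Delta>0$. Since $a-1\ge r$, we must have $p=0$, and hence $e'=e_j$.
Condition \ref{s3} gives $e_j\le e+1$. As $A_i$ contains a good outside $H_i$,
inequality \eqref{eq:low} with the two agents interchanged gives $e\le e_j+1$.
This proves \ref{cD}.

\medskip
\textbf{Step 2: the first three configurations are exactly PMMS.}
In each of them we find, in every split, a part worth at most $V$ to agent
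$i$.

In \ref{cA}, the union has at most $2x+1$ goods. Some part has at most $x$
goods and is worth at most $ax=V$.

In \ref{cB}, the union has at most $2x+1$ high goods and exactly $y$ low
goods. Some part has at most $x$ high goods and is worth at most $ax+y=V$.

In \ref{cC}, the union has coarse value at most $2e+1$. By integrality, some
part $P$ has $u_i(P)\le e$. We claim that $h_i(P)\le x$. If $x'=0$, the union
contains only $x$ high goods. If $y<k$, then
$k\,h_i(P)\le u_i(P)\le e<k(x+1)$. Now \eqref{eq:split} gives
$v_i(P)\le e+rx=V$.

Thus $\mu\le V$ in these three configurations, and the EFX inequalities for
$(i,j)$ follow. For the rest of the proof we assume \ref{cD}.

\medskip
\textbf{Step 3: EFX, and exact PMMS when $1/r$ is an integer.}
Every good is worth at least $1$, and $\Delta\le r\le1$. Hence the EFX
inequalities hold for $(i,j)$. Moreover,
\begin{equation}\label{eq:half}
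  \mu\le V+\frac\Delta2\le V+\frac r2.
\end{equation}
If $1/r$ is an integer, then \eqref{eq:split} shows that every bundle value is
an integer multiple of $r$. Both $\mu$ and $V$ are bundle values, so
\eqref{eq:half} forces $\mu\le V$. This proves the exact guarantee.

\medskip
\textbf{Step 4: the factor $14/15$ for arbitrary $r$.}
Suppose $\mu>V$, and let $(P,Q)$ be a split attaining $\mu$. The two values
$v_i(P)$ and $v_i(Q)$ sum to $2V+\Delta$. Both therefore lie strictly between
$V$ and $V+\Delta$, where $0<\Delta\le r$.

By \eqref{eq:split}, the values of two bundles with the same coarse value
differ by an integer multiple of $r$. Consequently neither $u_i(P)$ nor
$u_i(Q)$ equals $e$ or $e'$. No integer lies strictly between $e$ and $e'$,
and $u_i(P)+u_i(Q)=e+e'$. We may thus name the parts so that
\[
  u_i(P)\le e-1,\qquad u_i(Q)\ge e+1.
\]
From $v_i(P)>V$ we obtain $r(h_i(P)-x)>1$. Hence $h_i(P)\ge x+2$, and
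\begin{equation}\label{eq:size}
  e\ge u_i(P)+1\ge h_i(P)+1\ge x+3.
\end{equation}
From $v_i(Q)<V+r\le V+1$ we obtain $h_i(Q)<x$. In particular, $x\ge1$.

If $x\ge2$, then \eqref{eq:size} gives $V\ge5+2r\ge7r$. By \eqref{eq:half},
$\mu-V\le r/2\le V/14$.

If $x=1$, then $h_i(Q)=0$, and so
\[
  v_i(Q)-V=u_i(Q)-e-r<r.
\]
The positive integer $u_i(Q)-e$ is less than $2r\le2$, so it equals $1$. It
follows that
\[
  v_i(Q)-V=1-r,\qquad v_i(P)-V=\Delta-(1-r)\le2r-1.
\]
The smaller of two numbers is at most any weighted average of them. Using
$V\ge4+r$ from \eqref{eq:size}, we conclude that
\[
  \mu-V\le\frac9{14}(1-r)+\frac5{14}(2r-1)=\frac{4+r}{14}\le\frac V{14}.
\]
In both cases $V\ge\frac{14}{15}\mu$, which completes the proof.
\end{proof}

\begin{remark}[The ratio $5/3$]\label{rem:limits}
Let $a=5$ and $b=3$. The factor $14/15$ is tight for stable allocations. Take
two identical agents with three high and five low goods. Give one agent two
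goods of each kind, and give the rest to the other. This allocation is stable
and has values $16$ and $14$, whereas a split into two parts of value $15$
exists.

An exact result for this ratio would sometimes have to withhold a good from
all the agents who find it high. Consider four agents and fifteen goods. Three
goods are high only for agents $1,2$, three are high only for agents $3,4$,
and nine are low for everyone. Suppose a PMMS allocation gives each pair its
own three high goods. By symmetry, agents $1,2$ hold at least five of the
other nine.

If they hold exactly five, PMMS forces each of them to have value $15$, so one
of them holds those five goods. It also forces values $13$ and $14$ for agents
$3,4$. The agent with value $13$ has two high goods and one low good. She can
pool these with the five low goods and form two parts of value $14$, a
contradiction.

If they hold at least six, then one of them has at least five goods, all low
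for agents $3,4$. Agents $3,4$ share three high goods and at most three low
goods, so one of them has value at most $11$. This contradicts EFX.

The instance nevertheless has a PMMS allocation. Give each of agents $2,3,4$
one of her high goods and three universally low goods, and give the rest to
agent $1$. No agent then envies another by more than $1$, which suffices
because values are integers.
\end{remark}

\section{Consecutive Values}\label{sec:consecutive}

We now prove Theorem~\ref{thm:gmms}. In this setting
\[
  v_i(S)=\beta_i|S|+h_i(S).
\]
Let $\sigma=1$ for goods and $\sigma=-1$ for chores, and put $q_i:=|\beta_i|$,
so that $\beta_i=\sigma q_i$. We use the following standard averaging fact,
both for $v_i$ and for two auxiliary valuations.

\begin{lemma}\label{lem:average}
Let $w$ be an integer-valued additive function with $w(A_j)\le w(A_i)+1$ for
all $j\in N$. If $i\in G\subseteq N$, then every partition of
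$\bigcup_{j\in G}A_j$ into $|G|$ parts has a part $P$ with $w(P)\le w(A_i)$.
\end{lemma}

\begin{proof}
The values of the parts are integers whose sum is less than
$|G|\,(w(A_i)+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gmms}]
Number the agents so that $q_1\le\cdots\le q_n$. Write $m=nz+\sigma t$ with
integers $z\ge0$ and $0\le t<n$. Call agents $1,\ldots,n-t$ \emph{early} and
the others \emph{late}, and put $D:=q_{n-t}$.

The agents pick items in rounds. Each early agent picks once in each of the
rounds $1,\ldots,z$. Each late agent picks once in each of the rounds
$D+1,\ldots,D+z+\sigma$. The order within a round is arbitrary. An agent takes
one of her high items if any remains, and an arbitrary remaining item
otherwise. There are exactly $m$ picks, and rounds without picks can be
skipped. We thus obtain, in polynomial time, an allocation $A$ in which early
agents have $z$ items and late agents have $z+\sigma$ items.

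Fix a group $G$, an agent $i\in G$, and a partition of $\bigcup_{j\in G}A_j$
into $|G|$ parts. We must find a part $P$ with $v_i(P)\le v_i(A_i)$.

\medskip
\textbf{Step 1: agent $i$ has only high items.}
Bundle sizes differ by at most one, so Lemma~\ref{lem:average} applies to
$w(S)=\sigma|S|$. It gives a part $P$ with $\sigma|P|\le\sigma|A_i|$. Since
$\sigma(\beta_i+1)\ge0$,
\[
  v_i(P)\le(\beta_i+1)|P|\le(\beta_i+1)|A_i|=v_i(A_i).
\]
This includes the case $A_i=\varnothing$.

From now on, assume that $i$ has a low item, and let $x:=h_i(A_i)$. Her first
low item is her $(x+1)$st pick. Let $\tau$ be the round of that pick. No item
of $H_i$ remains at that moment. Hence
\begin{equation}\label{eq:rounds}
  h_i(A_j)\le
  \begin{cases}
    \tau&\text{if $j$ is early},\\
    \max\{0,\tau-D\}&\text{if $j$ is late}.
  \end{cases}
\end{equation}

\medskip
\textbf{Step 2: agent $i$ is late.}
Here $\tau=D+x+1$ and $q_i\ge D$, and $v_i(A_i)=\beta_iz+q_i+x$. By
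\eqref{eq:rounds}, agent $i$ values each early bundle at most
$\beta_iz+D+x+1$ and each late bundle at most $\beta_iz+q_i+x+1$. Both bounds
are at most $v_i(A_i)+1$. Lemma~\ref{lem:average} with $w=v_i$ gives the
required part.

\medskip
\textbf{Step 3: agent $i$ is early.}
Here $\tau=x+1$ and $q_i\le D$. Agent $i$ may envy a late agent by much more
than $1$, so we first reduce the weight that she places on bundle size. Set
\[
  c:=\min\{q_i,x+1\},\qquad w(S):=\sigma c\,|S|+h_i(S).
\]
Then $w(A_i)=\sigma cz+x$. By \eqref{eq:rounds}, an early agent $j$ has
$w(A_j)\le\sigma cz+x+1$. A late agent $j$ has
\[
  w(A_j)\le\sigma cz+c+\max\{0,x+1-D\}\le\sigma cz+x+1,
\]
because $c\le x+1$ and $c\le D$. Lemma~\ref{lem:average} gives a part $P$ with
$w(P)\le w(A_i)$.

If $c=q_i$, then $w=v_i$ and we are done. Otherwise $c=x+1<q_i$. The
inequality $w(P)\le w(A_i)$ implies $c\,\sigma(|P|-z)\le x<c$, so the integer
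$\sigma(|P|-z)$ is nonpositive. Therefore
\[
  v_i(P)-v_i(A_i)=w(P)-w(A_i)+(q_i-c)\,\sigma(|P|-z)\le0.
\]
This proves that $A$ is GMMS.
\end{proof}

\end{document}
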